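\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mbs}{\mathbb{S}}
\newcommand{\cb}{\mathcal{B}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\rr}{\mathcal{R}}
\newcommand{\vr}{\varepsilon}
\newcommand{\va}{\varphi}
\newcommand{\lm}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ga}{\gamma}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Real}{Re}

\title{A short proof of the curvature effect in the spinorial Yamabe problem on product manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

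\begin{document}
\maketitle

\begin{abstract}
Bartsch and Xu proved that the spinorial Yamabe equation on a product $M_1\times M_2$ with metric $\vr^{-2}g^{(1)}\oplus g^{(2)}$ has spike layer solutions for small $\vr$, whose limiting position and profile maximize a curvature functional. We give a short proof of their theorem. The solutions are obtained by minimizing a quotient of Lott and Ammann, adapted to a Dirac operator with mass. The curvature functional is the derivative of this quotient with respect to $\vr^2$, and one application of dominated convergence yields both the upper and the lower energy bound.

\medskip
\noindent{\bf MSC 2020:} Primary: 53C27; Secondary: 35B25, 35B40, 35R01, 58E30

\smallskip
\noindent{\bf Keywords.} Spinorial Yamabe equation; Sobolev quotient; least energy solutions; spike layers
\end{abstract}

\section{Introduction}

On a closed Riemannian spin manifold $N$ of dimension $n$, with Dirac operator $D^N$, the spinorial Yamabe equation is
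\begin{equation}\label{SY}
D^N\phi=|\phi|^{p-2}\phi,\qquad p=\frac{2n}{n-1}.
\end{equation}
The exponent is critical, and Ammann's existence theorem \cite{Ammann} requires the B\"ar-Hijazi-Lott invariant of $N$ to be strictly smaller than that of the sphere. On products this condition can be avoided by separating variables. In this way Sire and Xu \cite{SX} found solutions which concentrate when one factor is stretched. Bartsch and Xu \cite{BX} then showed how the curvature of that factor selects the point of concentration. The aim of this paper is a short proof of the main theorem of \cite{BX}.

Let $N=M_1\times M_2$ carry the metric $\vr^{-2}g^{(1)}\oplus g^{(2)}$, where the factors are closed connected spin manifolds of dimensions $m_1\ge2$ and $m_2\ge1$. We assume that $m_1$ is even whenever $n=m_1+m_2$ is odd, and that
\begin{itemize}
\item[$(H)$] $M_2$ has a Dirac eigenspinor $\va_\lm$ with $|\va_\lm|\equiv1$ and eigenvalue $\lm\ne0$.
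\end{itemize}
Write $(M,g)=(M_1,g^{(1)})$ and $m=m_1$. With the bundle $\tilde\mbs(M)$, Dirac operator $D$ and chirality operator $\om$ recalled in Section \ref{sec:bundles}, one has $D^N=\vr D\otimes1+\om\otimes D^{M_2}$, see \cite[Section 2]{SX}. So $\phi=\psi\otimes\va_\lm$ solves \eqref{SY} exactly when
\begin{equation}\label{reduced}
\vr D\psi+\lm\om\psi=|\psi|^{p-2}\psi\quad\text{on }M.
\end{equation}
This equation is subcritical, since $n>m$. Blowing it up at scale $\vr$ leads to
\begin{equation}\label{limit}
D\psi+\lm\om\psi=|\psi|^{p-2}\psi\quad\text{on }\R^m.
\end{equation}

\subsection{The example of a surface}

Take $N=\Sigma\times S^1$, with $\Sigma$ a closed surface of Gaussian curvature $K$. Then $(H)$ holds and $p=3$. In this case the theorem below says that \eqref{reduced} has solutions with one spike of width $\vr$, and that the limiting position $y$ and profile $\psi$ of the spike maximize
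\begin{equation}\label{surface}
\frac{K(y)}{36}\int_{\R^2}|x|^2|\psi|^3dx+\frac{K(y)}{12}\Real\int_{\R^2}\big((x_2\nabla_{\pa_1}-x_1\nabla_{\pa_2})\psi,\,(x_2\pa_1-x_1\pa_2)\cdot\psi\big)dx
\end{equation}
over all points of $\Sigma$ and all centered ground states of \eqref{limit}. This is \cite[Theorem 1.1]{BX}.

\subsection{Statement of the theorem}

A \emph{ground state} of \eqref{limit} is a solution which has least energy
\[
\cl(\psi)=\int_{\R^m}\frac12(D\psi+\lm\om\psi,\psi)-\frac1p|\psi|^p\,dx
\]
among the nontrivial solutions in $H^{1/2}$. Least energy solutions of \eqref{reduced} are defined in the same way. Let $\cb$ be the set of ground states with $|\psi(0)|=\max|\psi|$. Our curvature conventions are $\rr(X,Y,W,Z)=g([\nabla_X,\nabla_Y]W-\nabla_{[X,Y]}W,Z)$ and $\Ric(X,Y)=\sum_j\rr(e_j,X,Y,e_j)$. For $y\in M$ and $\psi\in\cb$ put
\begin{equation}\label{Theta}
\begin{aligned}
\Theta(y,\psi)&=\frac1{12n}\int_{\R^m}\Ric_y(x,x)|\psi|^p\,dx\\
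&\quad+\frac1{12}\sum_{j,k}\Real\int_{\R^m}\rr_y(e_j,x,x,e_k)\,(\nabla_{\pa_k}\psi,\pa_j\cdot\psi)\,dx.
\end{aligned}
\end{equation}

This formula uses a frame $(e_j)$ to identify $T_yM$ with $\R^m$. We therefore let each center $y$ come with a spin frame, that is, with a point above it in the compact bundle $P_{Spin}(M)$. We denote the frame by the same letter, and convergence of centers includes convergence of frames. Changing the frame amounts to rotating $\psi$ by an element of $Spin(m)$, which preserves $\cb$. Hence $\sup_\cb\Theta(y,\cdot)$ does not depend on the frame. Finally, fix $r>0$ smaller than the injectivity radius of $M$.

\begin{Thm}[{\cite[Theorem 1.3]{BX}}]\label{main}
Under the above assumptions there are $\vr_0,c,C>0$ such that, for $0<\vr<\vr_0$, Eq.~\eqref{reduced} has a least energy solution $\psi_\vr\in C^1(M,\tilde\mbs(M))$. For any such solutions and any maximum points $y_\vr$ of $|\psi_\vr|$ the following holds.
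\begin{itemize}
\item[$(1)$] $|\psi_\vr(\xi)|\le C\exp\big(-\frac c\vr\dist(\xi,y_\vr)\big)$ for all $\xi\in M$.
\item[$(2)$] Every sequence $\vr\to0$ has a subsequence along which $y_\vr\to y_0$, the spinors $z_\vr(x)=\psi_\vr(\exp_{y_\vr}(\vr x))$ converge uniformly to some $z_0\in\cb$, and
\[
\Theta(y_0,z_0)=\max_{M\times\cb}\Theta.
\]
\end{itemize}
\end{Thm}

Here $z_\vr$ is read in the trivialization of Section \ref{sec:BG} for $|x|<r/\vr$, and is extended by zero. We do not assume that $\cb$ is nonempty or that the maximum is attained; both facts come out of the proof.

\subsection{Earlier work and outline}

The only earlier proof of Theorem \ref{main} that we know is the one in \cite{BX}. It works with the strongly indefinite energy. It splits $H^{1/2}$ into $\vr$-dependent spectral subspaces, maximizes over the negative one, and projects approximate solutions onto a Nehari manifold with a quadratic error bound. It also needs concentration-compactness, a separate variational theory for \eqref{limit}, and barrier functions for the decay.

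We use none of these steps. With $A=\vr D+\lm\om$ and $q=\frac{2n}{n+1}$, we minimize
\[
\Big(\int|A\va|^q\Big)^{n+1}\Big/\Big(\int(A\va,\va)\Big)^{n}.
\]
Every spinor with positive denominator is a competitor as it stands, and both integrands are local. A minimizer can thus be moved from $\R^m$ to $M$, or from $M$ to $\R^m$, without any correction. It remains to differentiate the quotient once in $\vr^2$.

The ingredients have a history. For $\lm=0$ and $n=m$ the quotient is a power of the one used by Ammann \cite{Ammann}, following Lott \cite{Lott}; see also Raulot \cite{Raulot}. Proposition \ref{existence} adapts their subcritical existence argument. Ammann, Grosjean, Humbert and Morel \cite{AGHM} evaluate that quotient on transplanted spinors, and Section \ref{sec:BG} repeats their local computation. For Hamiltonian elliptic systems, the related dual method and reduction by inversion are surveyed in \cite{BST} and applied to concentration problems in \cite{AY,KM,ZZZ}. The closest of these works is that of Kannoth and Manna \cite{KM}, who locate spikes at maxima of the scalar curvature. Locating a spike by a two-sided energy comparison, without uniqueness of the ground state, goes back to del Pino and Felmer \cite{dPF}; it is used on manifolds in \cite{BP} and in \cite{BX}. Our decay estimate uses exponential weights in the manner of Agmon \cite{Agmon}. The contribution of this paper is the observation that the quotient reduces both sides of the comparison to the single Lemma \ref{expansion}.

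Section \ref{sec:bundles} describes the operators, Section \ref{sec:var} constructs the solutions, and Section \ref{sec:proof} proves the theorem. No lemma of \cite{BX} or \cite{SX} is used.

\section{Spinor bundles and rescaled Dirac operators}\label{sec:bundles}

\subsection{The operators}

If $m$ is even, let $\tilde\mbs(M)$ be the spinor bundle $\mbs(M)$ and let $\om=i^{m/2}e_1\cdots e_m$. If $m$ is odd, let $\tilde\mbs(M)=\mbs(M)\oplus\mbs(M)$ with
\[
X\cdot(\psi_1,\psi_2)=(X\cdot\psi_1,-X\cdot\psi_2),\qquad \om(\psi_1,\psi_2)=i(\psi_2,-\psi_1).
\]
In both cases $D=\sum_je_j\cdot\nabla_{e_j}$. Clifford multiplication by a vector is skew-Hermitian, and $\om$ is a parallel Hermitian involution which anticommutes with it, and hence with $D$. The same definitions apply on $\R^m$. From now on $(\cdot,\cdot)$ denotes the real part of the Hermitian product.

To treat \eqref{reduced} and \eqref{limit} together, set
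\[
M_\vr=(M,\vr^{-2}g),\quad A_\vr=\vr D+\lm\om\quad(\vr>0),\qquad M_0=\R^m,\quad A_0=D+\lm\om.
\]
For $\vr>0$ the Dirac operator of $M_\vr$ is $\vr D$. \emph{All norms, integrals, gradients and balls below refer to the metric of $M_\vr$}, whose distance we write as $d_\vr$. By a \emph{solution on $M_\vr$} we mean a spinor $\psi\in L^p(M_\vr)$ with
\[
A_\vr\psi=|\psi|^{p-2}\psi
\]
in the sense of distributions. Since $\om D+D\om=0$, the mixed term in $\|A_\vr\va\|_2^2$ vanishes. Therefore
\begin{equation}\label{gap}
\|A_\vr\va\|_2\ge|\lm|\,\|\va\|_2\qquad\text{for all }\va\in H^1(M_\vr),\ \vr\ge0.
\end{equation}

Besides the Sobolev and Rellich theorems we need two standard facts about a first order elliptic operator $L$ with smooth coefficients; see for instance \cite[Chapter 13]{Taylor} and \cite[Appendix A]{Ammann}. Let $1<s<\infty$.
\begin{itemize}
\item[$(E_1)$] If $B'\Subset B$ are balls and $u,Lu\in L^s(B)$, then $u\in W^{1,s}(B')$ and
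\[
\|u\|_{W^{1,s}(B')}\le C\big(\|Lu\|_{L^s(B)}+\|u\|_{L^s(B)}\big).
\]
The same holds with $C^{1,1/2}$ and $C^{0,1/2}$ in place of $W^{1,s}$ and $L^s$. The constant is uniform for uniformly elliptic operators whose coefficients are bounded in $C^\infty$.
\item[$(E_2)$] On a closed manifold, if $L$ is formally self-adjoint with trivial kernel, then $L:W^{1,s}\to L^s$ is an isomorphism.
\end{itemize}

\subsection{The Bourguignon-Gauduchon trivialization}\label{sec:BG}

Take normal coordinates $|x|\le r$ for $g$ at $y$, and put $(b_{jk})=(g_{jk})^{-1/2}$. The vectors $e_j=\sum_kb_{jk}\pa_k$ form an orthonormal frame, whose lift through the spin frame $y$ trivializes $\tilde\mbs(M)$ isometrically \cite{BG,AGHM}. In this trivialization $\om$ is a constant matrix, and $e_j$ acts by the constant matrix $\ga_j$ of Euclidean Clifford multiplication by $\pa_j$. The classical expansion $g_{jk}=\delta_{jk}-\frac13\rr_y(e_j,x,x,e_k)+O(|x|^3)$ gives
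\begin{equation}\label{taylor}
b_{jk}=\delta_{jk}+\tfrac16\rr_y(e_j,x,x,e_k)+O(|x|^3),\qquad
\sqrt{\det g}=1-\tfrac16\Ric_y(x,x)+O(|x|^3).
\end{equation}
All coefficients are smooth in $(y,x)$, so the remainders are uniform in $y$. Let $\Gamma_{ij}^k=g(\nabla_{e_i}e_j,e_k)$. The local formula for the spin connection \cite[Theorem II.4.14]{LM} yields
\[
D=\sum_{j,k}b_{jk}\ga_j\pa_k+Z,\qquad Z=\frac14\sum_{i,j,k}\Gamma_{ij}^k\ga_i\ga_j\ga_k.
\]

\begin{Lem}\label{Z}
$Z(x)=Z_y(x)+O(|x|^2)$, where $Z_y(x)$ is linear in $x$ and skew-Hermitian.
\end{Lem}
\begin{proof}
We have $Z(0)=0$, since the first derivatives of $g_{jk}$ and $b_{jk}$ vanish at $0$. A term of $Z$ with a repeated index is a real multiple of some $\ga_l$, so it is skew-Hermitian. For distinct indices $\ga_i\ga_j\ga_k$ is alternating, so in the sum of these terms we may replace $2\Gamma_{ij}^k$ by
\[
\Gamma_{ij}^k-\Gamma_{ji}^k=g([e_i,e_j],e_k)=\pa_ib_{jk}-\pa_jb_{ik}+O(|x|^2).
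\]
As $(b_{jk})$ is symmetric, the linear part of that sum vanishes.
\end{proof}

We call $x\mapsto\exp_y(\vr x)$, $|x|<r/\vr$, together with this trivialization, the \emph{chart of $M_\vr$ at $y$}. In it the distance to $y$ is $|x|$, and
\begin{equation}\label{chart}
A_\vr=\sum_{j,k}b_{jk}(\vr x)\ga_j\pa_k+\vr Z(\vr x)+\lm\om,\qquad d\mathrm{vol}=\sqrt{\det g}\,(\vr x)\,dx.
\end{equation}
These operators are uniformly elliptic, their coefficients are bounded in $C^\infty$, and they converge locally uniformly to those of $A_0$ as $\vr\to0$. Through the chart, a spinor with compact support in $\{|x|<r/\vr\}$ is a spinor both on $M_0$ and on $M_\vr$.

\section{Variational setting}\label{sec:var}

Let $q=\frac{2n}{n+1}$ be the exponent conjugate to $p$. Since $\frac1q-\frac1p=\frac1n<\frac1m$, the space $W^{1,q}(M_\vr)$ embeds into $L^p(M_\vr)$, and the embedding is compact if $\vr>0$. For $\vr\ge0$ we may thus define continuous functionals on $W^{1,q}(M_\vr)$ by
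\[
S_\vr(\va)=\int_{M_\vr}|A_\vr\va|^q,\qquad T_\vr(\va)=\int_{M_\vr}(A_\vr\va,\va).
\]
The set $\{T_\vr>0\}$ is nonempty. Indeed, choose $0\ne\va\in C_c^\infty$ with $\lm\om\va=|\lm|\va$. Then $D\va$ lies in the other eigenbundle of $\om$, so $T_\vr(\va)=|\lm|\,\|\va\|_2^2$. On this set define
\[
Q_\vr=\frac1{2n}\,\frac{S_\vr^{\,n+1}}{T_\vr^{\,n}},\qquad \mu_\vr=\inf Q_\vr\in[0,\infty).
\]
Because $(n+1)q=2n$, the quotient $Q_\vr$ is invariant under $\va\mapsto t\va$. A nontrivial solution $\psi\in W^{1,q}(M_\vr)$ satisfies
\begin{equation}\label{energy}
S_\vr(\psi)=T_\vr(\psi)=\int_{M_\vr}|\psi|^p,\qquad Q_\vr(\psi)=\frac1{2n}\int_{M_\vr}|\psi|^p\ge\mu_\vr.
\end{equation}
Since $\frac12-\frac1p=\frac1{2n}$, the number $Q_\vr(\psi)$ is the energy of $\psi$.

\begin{Prop}\label{existence}
For $\vr>0$ the infimum $\mu_\vr$ is attained by a solution. Moreover, $\limsup_{\vr\to0}\mu_\vr\le\mu_0$.
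\end{Prop}
\begin{proof}
By \eqref{gap} and $(E_2)$, $A_\vr:W^{1,q}\to L^q$ is an isomorphism. So $\{S_\vr\le1\}$ is weakly compact in $W^{1,q}$. By the compact embedding, $T_\vr$ is weakly sequentially continuous, and it attains a positive maximum on this set. By homogeneity the maximizer minimizes $Q_\vr$. As $q\ne2$, some multiple $\psi$ of it has $S_\vr(\psi)=T_\vr(\psi)$. The Euler-Lagrange equation $(n+1)S_\vr'(\psi)=nT_\vr'(\psi)$ then reads
\[
\int_{M_\vr}\big(|A_\vr\psi|^{q-2}A_\vr\psi-\psi,\,A_\vr\chi\big)=0\qquad\text{for all }\chi\in W^{1,q}.
\]
Since $A_\vr$ is onto, $\psi=|A_\vr\psi|^{q-2}A_\vr\psi$. This is equivalent to $A_\vr\psi=|\psi|^{p-2}\psi$.

If $u\in C_c^\infty(\R^m)$ and $T_0(u)>0$, then \eqref{chart} at any fixed $y$ gives $\mu_\vr\le Q_\vr(u)\to Q_0(u)$. The second assertion follows from the density of $C_c^\infty$ in $W^{1,q}(\R^m)$.
\end{proof}

For $\vr>0$ every solution lies in $W^{1,q}$ by $(E_1)$. In view of \eqref{energy}, the least energy solutions of \eqref{reduced} are precisely the nontrivial solutions with $Q_\vr=\mu_\vr$.

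\section{Proof of the main result}\label{sec:proof}

\subsection{Estimates for solutions}

The next two lemmas cover the manifold and Euclidean space at once. Put $c=|\lm|/3$.

\begin{Lem}\label{local}
For each $\Lambda$ there is $C$ with the following property. If $0\le\vr\le r/2$ and $\psi$ is a solution on $M_\vr$ with $\|\psi\|_p\le\Lambda$, then
\[
\|\psi\|_{C^{1,1/2}(B_1(\xi))}\le C\|\psi\|_{L^2(B_2(\xi))}\qquad\text{for all }\xi\in M_\vr.
\]
\end{Lem}
\begin{proof}
This is the usual bootstrap, in any chart containing $B_2(\xi)$. We have $A_\vr\psi=V\psi$, where $V=|\psi|^{p-2}$ satisfies $\|V\|_n^n=\|\psi\|_p^p\le\Lambda^p$. Fix $0<\delta<\frac1m-\frac1n$. Suppose that $\psi\in L^t$ on a ball around $\xi$, with $2\le t<\infty$. Then $V\psi\in L^s$ for $\frac1s=\frac1t+\frac1n<1$. By $(E_1)$, on a smaller ball,
\[
\psi\in W^{1,s}\subset L^{t'},\qquad \tfrac1{t'}=\max\{\tfrac1t-\delta,0\},
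\]
with a bound linear in $\|\psi\|_{L^t}$. Starting from $t=2$, finitely many steps give $|\psi|\le C\|\psi\|_{L^2(B_2(\xi))}\le C'\Lambda$ on $B_{3/2}(\xi)$. Now $V$ is bounded, and $(E_1)$ gives the estimate in $W^{1,2m}\subset C^{0,1/2}$ on $B_{5/4}(\xi)$. The map $a\mapsto|a|^{p-2}a$ is Lipschitz on bounded sets and vanishes at $0$, so $V\psi$ obeys the same $C^{0,1/2}$ bound. The H\"older version of $(E_1)$ finishes the proof.
\end{proof}

\begin{Lem}\label{decay}
In the situation of Lemma \ref{local}, suppose that $|\psi|^{p-2}\le c$ outside a ball $B_R(y)$. Then
\[
|\psi|+|\nabla\psi|\le Ce^{-c\,d_\vr(\cdot,y)}\quad\text{on }M_\vr,
\]
where $C$ depends on $\Lambda$ and $R$ but not on $\vr$, $\psi$ or $y$.
\end{Lem}
\begin{proof}
Let $d=d_\vr(\cdot,y)$ and $w=\exp(c\min\{d,\ell-d\})$ with $\ell>0$. Then $|\nabla w|\le cw$ and $w\le e^{c(\ell-d)}$. By Lemma \ref{local}, $\psi$ and $\nabla\psi$ are bounded, so $w\psi\in H^1$. The equation gives
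\[
|A_\vr(w\psi)|\le w|\psi|^{p-1}+|\nabla w|\,|\psi|\le 2c\,w|\psi|+e^{cR}|\psi|^{p-1}.
\]
On the other hand $\|A_\vr(w\psi)\|_2\ge3c\|w\psi\|_2$ by \eqref{gap}. Hence
\[
c^2\|w\psi\|_2^2\le e^{2cR}\int_{M_\vr}|\psi|^{2p-2}\le e^{2cR}\|\psi\|_\infty^{p-2}\Lambda^p\le C.
\]
Letting $\ell\to\infty$ we get $\|e^{cd}\psi\|_2\le C$. Now apply Lemma \ref{local} at each point.
\end{proof}

\begin{Cor}\label{bubbles}
Every nontrivial solution $z$ on $\R^m$ satisfies $|z|+|\nabla z|\le Ce^{-c|x|}$, and its energy is $\cl(z)=Q_0(z)\ge\mu_0$.
\end{Cor}
\begin{proof}
Since $z\in L^p$, Lemma \ref{local} shows that $z\to0$ at infinity. So Lemma \ref{decay} applies, $z\in W^{1,q}$, and \eqref{energy} holds.
\end{proof}

In particular, as $H^{1/2}\subset L^p$, our solutions on $\R^m$ are exactly the $H^{1/2}$ solutions of \eqref{limit}, and the integrals in \eqref{Theta} converge.

\subsection{The concentration profile}

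Let $\psi_\vr$ be any least energy solution of \eqref{reduced}, let $y_\vr$ be a maximum point of $|\psi_\vr|$, and let $z_\vr$ be $\psi_\vr$ in the chart at $y_\vr$. By Proposition \ref{existence}, $\|\psi_\vr\|_p^p=2n\mu_\vr$ is bounded for small $\vr$. Thus Lemma \ref{local} applies with a fixed constant, and $\psi_\vr\in C^1$.

\begin{Lem}\label{profile}
The ground state energy of \eqref{limit} is $\mu_0$, and $\mu_0>0$. Every sequence $\vr\to0$ has a subsequence along which $\mu_\vr\to\mu_0$, $y_\vr\to y_0$ and $z_\vr\to z_0\in\cb$ in $C^1_{loc}$.
\end{Lem}
\begin{proof}
From \eqref{gap} we get $|\lm|\,\|\psi_\vr\|_2\le\|A_\vr\psi_\vr\|_2\le\|\psi_\vr\|_\infty^{p-2}\|\psi_\vr\|_2$, that is, $|z_\vr(0)|^{p-2}\ge|\lm|$. By Lemma \ref{local} and the Arzel\`a-Ascoli theorem, along a subsequence $y_\vr\to y_0$ and $z_\vr\to z_0$ in $C^1_{loc}$. The limit satisfies \eqref{limit} by \eqref{chart}, and $|z_0(0)|=\max|z_0|>0$. Fatou's lemma and Proposition \ref{existence} give
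\[
\frac1{2n}\int_{\R^m}|z_0|^p\le\liminf\mu_\vr\le\limsup\mu_\vr\le\mu_0.
\]
So $z_0$ is a nontrivial solution of energy at most $\mu_0$. By Corollary \ref{bubbles} no nontrivial solution has energy below $\mu_0$. Hence equality holds throughout, and $z_0\in\cb$.
\end{proof}

\begin{Lem}\label{uniform}
There are $\vr_0,C>0$ such that $|\psi_\vr|+|\nabla\psi_\vr|\le Ce^{-c\,d_\vr(\cdot,y_\vr)}$ on $M_\vr$ for $0<\vr<\vr_0$.
\end{Lem}
\begin{proof}
By Lemma \ref{decay} it suffices to find $R$ and $\vr_0$ such that $|\psi_\vr|^{p-2}\le c$ outside $B_R(y_\vr)$ for $\vr<\vr_0$. If there are none, then along a sequence $\vr\to0$ we find least energy solutions $\psi_\vr$ and points $\xi_\vr$ with $d_\vr(\xi_\vr,y_\vr)\to\infty$ and $|\psi_\vr(\xi_\vr)|^{p-2}>c$. By Lemma \ref{local} and H\"older's inequality, $\int_{B_2(\xi_\vr)}|\psi_\vr|^p\ge\delta$ for some fixed $\delta>0$. Pass to a subsequence as in Lemma \ref{profile}. For each $R$ the balls $B_R(y_\vr)$ and $B_2(\xi_\vr)$ are eventually disjoint, so
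\[
\int_{\R^m}|z_0|^p=\lim\int_{M_\vr}|\psi_\vr|^p\ge\int_{|x|<R}|z_0|^p+\delta.
\]
This is false for large $R$.
\end{proof}

\subsection{The curvature term}

\begin{Lem}\label{expansion}
Let $\vr\to0$ along a sequence and let $y_\vr\to y$ be any convergent centers. Let $u_\vr$ be $C^1$ spinors with compact support in $\{|x|<r/\vr\}$, placed on $M_\vr$ by the chart at $y_\vr$. If $|u_\vr|+|\nabla u_\vr|\le Ce^{-c|x|}$ and $u_\vr\to z\in\cb$ in $C^1_{loc}$, then both quotients below are defined for small $\vr$, and
\[
Q_\vr(u_\vr)=Q_0(u_\vr)-\vr^2\Theta(y,z)+o(\vr^2).
\]
\end{Lem}
\begin{proof}
In the chart write $A_\vr u_\vr=A_0u_\vr+\vr^2h_\vr$ and $d\mathrm{vol}=(1+\vr^2v_\vr)\,dx$. By \eqref{taylor}, \eqref{chart} and Lemma \ref{Z} we have $|h_\vr|\le C(1+|x|^2)e^{-c|x|}$ and $|v_\vr|\le C|x|^2$, and pointwise
\[
h_\vr\to h=\frac16\sum_{j,k}\rr_y(e_j,x,x,e_k)\ga_j\pa_kz+Z_y(x)z,\qquad v_\vr\to-\frac16\Ric_y(x,x).
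\]
Put $\beta=\int(h,z)\,dx$ and $\rho=\frac16\int\Ric_y(x,x)|z|^p\,dx$. Since $Z_y(x)$ and $\ga_j$ are skew-Hermitian,
\[
\beta=-\frac16\sum_{j,k}\int\rr_y(e_j,x,x,e_k)(\pa_kz,\ga_jz)\,dx,\qquad\text{so that}\quad n\beta-\rho=-2n\,\Theta(y,z).
\]

The function $a\mapsto|a|^q$ is $C^1$ because $q>1$. At $a=A_0z=|z|^{p-2}z$ its value is $|z|^p$ and its gradient is $qz$. The mean value theorem and dominated convergence therefore give
\begin{align*}
\frac{S_\vr(u_\vr)-S_0(u_\vr)}{\vr^2}&=\int\Big(\frac{|A_0u_\vr+\vr^2h_\vr|^q-|A_0u_\vr|^q}{\vr^2}+v_\vr|A_\vr u_\vr|^q\Big)dx\ \to\ q\beta-\rho,\\
\frac{T_\vr(u_\vr)-T_0(u_\vr)}{\vr^2}&=\int\Big((h_\vr,u_\vr)+v_\vr(A_\vr u_\vr,u_\vr)\Big)dx\ \to\ \beta-\rho.
\end{align*}
All the integrands are bounded by a fixed polynomial in $|x|$ times $e^{-c|x|}$. In the same way $S_0(u_\vr)$ and $T_0(u_\vr)$ both tend to $\int|z|^p>0$. At every point of the positive diagonal, the smooth function $(s,t)\mapsto s^{n+1}/t^n$ has gradient $(n+1,-n)$. Using $(n+1)q=2n$, we obtain
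\[
2n\,\frac{Q_\vr(u_\vr)-Q_0(u_\vr)}{\vr^2}\ \to\ (n+1)(q\beta-\rho)-n(\beta-\rho)=n\beta-\rho.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Existence is Proposition \ref{existence}, regularity is Lemma \ref{local}, and $(1)$ is Lemma \ref{uniform}, since $d_\vr=\dist/\vr$. Take a subsequence as in Lemma \ref{profile}. By Lemma \ref{uniform}, $|z_\vr|+|\nabla z_\vr|\le Ce^{-c|x|}$ in the chart, so the convergence $z_\vr\to z_0$ is uniform.

Choose $\eta\in C_c^\infty(\{|x|<r\})$ with $\eta=1$ for $|x|\le r/2$, and let $\eta_\vr(x)=\eta(\vr x)$. Multiplying $\psi_\vr$, or a fixed $z\in\cb$, by $\eta_\vr$ changes it only at distance at least $r/(2\vr)$ from the center. By exponential decay, and because $M_\vr$ has volume $O(\vr^{-m})$, the values of $S$ and $T$ change by $o(\vr^2)$. These values tend to $2n\mu_0>0$, so
\[
Q_\vr(\eta_\vr z_\vr)=\mu_\vr+o(\vr^2),\qquad Q_0(\eta_\vr z)=\mu_0+o(\vr^2).
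\]
Now apply Lemma \ref{expansion} twice. First take $u_\vr=\eta_\vr z_\vr$ at the centers $y_\vr$, and use $Q_0\ge\mu_0$:
\[
\mu_\vr=Q_0(\eta_\vr z_\vr)-\vr^2\Theta(y_0,z_0)+o(\vr^2)\ge\mu_0-\vr^2\Theta(y_0,z_0)+o(\vr^2).
\]
Then take $u_\vr=\eta_\vr z$ at a fixed center $y$, with $y$ and $z\in\cb$ arbitrary:
\[
\mu_\vr\le Q_\vr(\eta_\vr z)=\mu_0-\vr^2\Theta(y,z)+o(\vr^2).
\]
Comparing the two inequalities gives $\Theta(y,z)\le\Theta(y_0,z_0)$, which proves $(2)$.
\end{proof}

\begin{Rem}
\begin{itemize}
\item[a)] Taking $(y,z)=(y_0,z_0)$ in the last step also gives the energy expansion $\mu_\vr=\mu_0-\vr^2\max_{M\times\cb}\Theta+o(\vr^2)$.
\item[b)] If $m=2$, then $\Ric_y(x,x)=K(y)|x|^2$ and $\rr_y(e_j,x,x,e_k)=K(y)\tau_j\tau_k$ with $\tau=(x_2,-x_1)$. For $n=3$ this turns \eqref{Theta} into \eqref{surface}.
\item[c)] The proof uses only that $\lm\neq0$ and that $n$ is a real number larger than $m$. It therefore covers \eqref{reduced} for every $2<p<\frac{2m}{m-1}$. It does rely on homogeneity, and we do not treat the more general nonlinearities which \cite{BX} allows in the steps leading to its main theorem.
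\end{itemize}
\end{Rem}

\end{document}
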